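# Entropy law for the optimal Hilbert space truncation of quantum Heisenberg antiferromagnets on frustrated clusters

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many basis states a variational truncation must retain for the spin-½ Heisenberg antiferromagnet on a fullerene or honeycomb cluster of $n$ sites. For an energy error $\epsilon$ per site, the logarithm of this number equals the smallest Shannon entropy of a wavefunction of that accuracy, up to $O(\sqrt n/\epsilon)$. Asymptotically optimal truncations can be specified in polynomial time. The number of states is exponential in $n$, but is an exponentially small fraction of the full space, and we give explicit bounds in both directions. At fixed error per site, the optimal truncation contains exponentially little of the ground state weight. Selecting states by sampling the exact ground state requires an exponentially larger subspace. All results are derived analytically.

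## I. Introduction

The spin-½ Heisenberg antiferromagnet (HAFM) is a standard test for methods that approximate strongly correlated ground states. In units of the exchange constant, its Hamiltonian is

$$H=\sum_{\langle i,j\rangle}\vec S_i\cdot\vec S_j . \tag{1}$$

Each bond term has eigenvalues $-3/4$ and $1/4$. In the basis of $S^z$ configurations $x$, the nonzero off-diagonal elements equal $1/2$ and join configurations that differ by an exchange across one bond. We write $E_0$ for the ground state energy.

By a *cluster* we mean a fullerene or a honeycomb lattice with periodic boundary conditions. A cluster has $n$ sites and $3n/2$ bonds, and it is 3-edge-connected. We use two further facts about its geometry.

**(G1)** Any subgraph with $k\ge2$ sites can be split into two parts of at most $2k/3$ sites by cutting $O(\sqrt k)$ bonds. This is the separator theorem for the sphere and the torus [2], applied at bounded degree. Repeated splitting gives $O(n/b)$ pieces of at most $b\le n$ sites, with $O(n/\sqrt b)$ cut bonds.

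**(G2)** A cluster becomes bipartite after at most $\sqrt{12n/5}$ bonds are deleted, and it has at least $n/2-\sqrt{3n/5}$ mutually nonadjacent sites. For fullerenes this is proved in Ref. [3]. The honeycomb clusters are already bipartite.

Frustration causes a sign problem in quantum Monte Carlo, and exact diagonalization is limited by the size of the Hilbert space. Modine and Kaxiras [1] therefore proposed keeping the set of basis states that gives the lowest energy among all sets of a given size. They searched for this set stochastically on clusters of up to 32 sites, and observed that larger clusters need a smaller fraction of the space. Larger fullerenes have since been treated with tensor and neural networks [4].

The truncation problem has meanwhile become central to sample-based quantum diagonalization, which selects states by measuring a quantum device [5]. Gaberle and Jattana [6] found numerically, for up to 20 spins, that the required number of states grows exponentially. They attributed this growth to the Shannon entropy of the ground state. To our knowledge, the growth rate of the optimal truncation has not been determined for such interacting lattice models.

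Here we determine it for every cluster. Section II shows that the search over sets of states reduces to the minimization of an entropy. Section III derives explicit bounds and compares optimal selection with sampling. Section IV gives our conclusions. Constants in $O(\cdot)$ are absolute unless a dependence is indicated.

## II. Choice of Truncation

For real $K\ge1$, let $E(K)$ be the lowest energy of a normalized state with at most $K$ nonzero components. This is the energy of the optimal truncation of Ref. [1]. Let $N(\epsilon)$ be the least integer $K$ with $E(K)\le E_0+\epsilon n$. We do not fix $S^z_{TOT}$. The Appendix shows that imposing $S^z_{TOT}=0$ changes $E(K)$ by only $O(\sqrt n)$.

For a normalized state $\psi$, put $p_x=|\psi_x|^2$ and $f_x=-\ln p_x$, and define the entropy $\mathcal S(\psi)=\sum_xp_xf_x$. We compare two problems, in which $\lambda\ge0$ is a price charged either for size or for entropy:

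$$\Phi(\lambda)=\min_K\,[E(K)+\lambda\ln K],\qquad F(\lambda)=\min_\psi\,[\langle\psi|H|\psi\rangle+\lambda\mathcal S(\psi)]. \tag{2}$$

The first comparison needs no geometry and no assumption about signs or gaps.

**Theorem 1.** *Let $H$ be any Hermitian matrix with $\sum_{y\ne x}|H_{xy}|\le W$ for all $x$. Let $-a_1=-2.338\ldots$ be the first zero of the Airy function. Then*

$$0\le\Phi(\lambda)-F(\lambda)\le a_1\left(16\lambda^2W/e^2\right)^{1/3}. \tag{3}$$

*Proof.* A state with $K$ components has entropy at most $\ln K$, which gives the first inequality. For the second, we may assume $\lambda,W>0$. Since $d^2e^{-d/2}\le16/e^2$ for $d\ge0$,

$$\sqrt{p_xp_y}\,(f_x-f_y)^2\le(16/e^2)\,p_x\qquad\text{when }p_x\ge p_y>0. \tag{4}$$

Let $\psi$ attain $F(\lambda)$. Let $g$ be a real continuous function that vanishes for $t\le0$, with $\int g^2=1$ and $\int g'^2<\infty$. On the support of $\psi$ define

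$$\psi^t_x=g(t-f_x)\,\psi_x .$$

A component of $\psi^t$ is nonzero only if $p_x>e^{-t}$, so there are at most $e^t$ of them. Therefore

$$\langle\psi^t|H|\psi^t\rangle+\lambda t\|\psi^t\|^2\ge\Phi(\lambda)\|\psi^t\|^2 . \tag{5}$$

We integrate this over $t$. We have $\int\|\psi^t\|^2dt=1$ and $\int t\|\psi^t\|^2dt=\mathcal S(\psi)+\int tg^2$. Also,

$$0\le1-\int g(t-f_x)g(t-f_y)\,dt=\tfrac12\int[g(t-f_x)-g(t-f_y)]^2dt\le\tfrac12(f_x-f_y)^2\int g'^2 .$$

Apply Eq. (4) to each unordered pair, charging it to its member of larger weight. With $D=16W/e^2$, this gives

$$\int\langle\psi^t|H|\psi^t\rangle\,dt\le\langle\psi|H|\psi\rangle+D\int g'^2 .$$

Hence $\Phi-F\le\int(Dg'^2+\lambda tg^2)$. Take for $g$ the ground state of $-D\,d^2/dt^2+\lambda t$ on the half line with $g(0)=0$. Its eigenvalue is $a_1(\lambda^2D)^{1/3}$. ∎

For the HAFM on $n$ sites of degree at most three, $W\le3n/4$. The inequality of arithmetic and geometric means then gives, for every $w>0$,

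$$\Phi(\lambda)-F(\lambda)\le3(\lambda^2n)^{1/3}\le\lambda w+4n/w^2 . \tag{6}$$

The advantage of $F$ is that it is additive up to boundary terms.

**Lemma 1.** *Cut a graph into pieces $P_j$ by removing $m$ bonds, and let $F_j$ refer to the Hamiltonian $H_j$ of $P_j$. Then $|F-\sum_jF_j|\le3m/4$ for every $\lambda$.*

*Proof.* Removing the bonds changes $F$ by at most $3m/4$, so assume $m=0$. Product states give $F\le\sum_jF_j$. Conversely, take any $\psi$ and let $X_j$ be the random configuration measured on $P_j$. Measuring all spins outside $P_j$ leaves a pure state on $P_j$ and preserves the mean of $H_j$. Thus

$$\langle H_j\rangle+\lambda\,\mathcal S(X_j\mid\text{all other pieces})\ge F_j .$$

By the chain rule, these conditional entropies sum to at most $\mathcal S(\psi)$. ∎

To pass from a price to a fixed size, define for $s\ge0$

$$\mathcal E(s)=\sup_{\lambda\ge0}\,[F(\lambda)-\lambda s]. \tag{7}$$

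This function is convex, continuous and nonincreasing. Every state satisfies $\mathcal E(\mathcal S(\psi))\le\langle\psi|H|\psi\rangle$. It follows that

$$E_0\le\mathcal E(\ln K)\le E(K),\qquad\mathcal E(n\ln2)=E_0 . \tag{8}$$

Let $s(\epsilon)$ be the least $s$ with $\mathcal E(s)\le E_0+\epsilon n$. It is convex and nonincreasing in $\epsilon$. Our main result is that the lower bound on $E(K)$ in Eq. (8) is essentially attained.

**Theorem 2.** *There is an absolute constant $C$ such that, for every cluster and every $s\ge0$,*

$$E\big(e^{\,s+Cn^{1/4}}\big)\le\mathcal E(s)+C\sqrt n . \tag{9}$$

*Consequently, for $0<\epsilon\le1$,*

$$\boxed{\ \ln N(\epsilon)=\min\{\mathcal S(\psi):\langle\psi|H|\psi\rangle\le E_0+\epsilon n\}+O(\sqrt n/\epsilon),\ } \tag{10}$$

*and also $\ln N(\epsilon)=s(\epsilon)+O(\sqrt n/\epsilon)$.*

*Proof.* Cut the graph into $B$ pieces by removing $m$ bonds. Consider the following linear program. For each piece choose a probability distribution $\mu_j$ on truncation sizes $k$, and minimize $\sum_{j,k}\mu_j(k)E_j(k)$ subject to $\sum_{j,k}\mu_j(k)\ln k\le\tau$. By duality, its value is

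$$L(\tau)=\max_{\lambda\ge0}\Big[\sum_j\Phi_j(\lambda)-\lambda\tau\Big].$$

Equation (6), applied to each piece, and Lemma 1 give

$$L(s+Bw)\le\mathcal E(s)+3m/4+4n/w^2 . \tag{11}$$

The program has $B+1$ constraints, so it has an optimal solution with at most $B+1$ nonzero variables. In this solution all but at most one of the $\mu_j$ are concentrated on a single size.

We prove Eq. (9) for all subgraphs of clusters, by induction on the number of sites $n$. The case $n=1$ is trivial. For $n\ge2$, use (G1) with $B=2$, and take $w=n^{1/4}$ and $\tau=s+2w$. Label the pieces so that $\mu_1$ is concentrated on one size $k_1$.

Let $s_2$ be the mean of $\ln k$ under $\mu_2$. By Eq. (8) and convexity, the mean of $E_2(k)$ is at least $\mathcal E_2(s_2)$. The induction hypothesis supplies a state on $P_2$ with $k_2$ components, where $\ln k_2\le s_2+C(2n/3)^{1/4}$, and with energy at most $\mathcal E_2(s_2)+C\sqrt{2n/3}$.

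Take its product with the optimal $k_1$-component state on $P_1$. Restoring the cut bonds costs at most $m/4$, so the product satisfies

$$\ln(k_1k_2)\le s+2n^{1/4}+C(2n/3)^{1/4},\qquad\langle H\rangle\le\mathcal E(s)+m+4\sqrt n+C\sqrt{2n/3}.$$

Since $m=O(\sqrt n)$, the induction closes for $C$ large enough.

The minimum in Eq. (10) lies between $s(\epsilon)$ and $\ln N(\epsilon)$, so it remains to compare these two. Put $\delta=C/\sqrt n$. If $\epsilon<2\delta$, the claim follows from $\ln N\le n\ln2$. Otherwise Eq. (9) gives $\ln N(\epsilon)\le s(\epsilon-\delta)+Cn^{1/4}$. Convexity and $s(0)\le n\ln2$ give $s(\epsilon-\delta)-s(\epsilon)\le2\delta n\ln2/\epsilon$. ∎

Because $E(1)-E_0\le3n/2$, the slope of $\mathcal E$ at $s$ has magnitude at most $3n/(2s)$. Thus for every fixed $r>0$,

$$E(K)=\mathcal E(\ln K)+O_r(\sqrt n)\qquad\text{whenever }\ln K\ge rn. \tag{12}$$

The same linear program replaces the stochastic search by a procedure with a guarantee.

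**Corollary.** *Fix $r,\delta>0$. For all large clusters and all $K\in[e^{rn},2^n]$, one can specify in time polynomial in $n$ a truncation with at most $K$ states and energy at most $E(K)+\delta n$. It is a Cartesian product of truncations on pieces of bounded size.*

*Proof.* Cut the cluster into pieces of at most $b$ sites. Tabulate every $E_j(k)$ by exhaustive search, at a cost per piece that depends only on $b$. Solve the linear program with $\tau=\ln K$. On the one exceptional piece keep a single configuration, which costs $O(b)$ in energy.

Use Eq. (11) with $w=b^{1/4}$, so that $Bw=O(nb^{-3/4})$. For $b$ large, the slope bound and Eq. (8) show that the energy is at most $E(K)+O_r(n/\sqrt b+b)$. Choose $b$ large in terms of $r$ and $\delta$. ∎

Heuristic selection of basis states has been developed for decades in quantum chemistry [7]. Convergence proofs for sample-based and truncated power methods assume an approximately sparse ground state [8]. The entropy $\mathcal S$ of Heisenberg ground states has been studied numerically as the participation entropy [9].

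In mathematics, minimizing an eigenvalue over sets of given size is called a Faber–Krahn problem. Its leading asymptotics were obtained from entropy inequalities by Samorodnitsky for the hypercube, and by Yu and Wu for Cartesian powers of a graph [10]. These cases correspond to identical noninteracting blocks, and they are the closest precedents for Theorem 2. Slicing a function by its level sets is known to relate the two kinds of inequality up to constant factors [11]. Our smooth cutoff is an IMS localization [12], Lemma 1 is the usual tensorization argument for logarithmic Sobolev inequalities [13], and the cutting of planar Hamiltonians follows Ref. [14]. The present results add two things.

(1) The error in Theorem 1 is additive and subextensive, and the theorem holds for arbitrary signs of the matrix elements. It therefore identifies the exponent itself in a frustrated system.

(2) Theorem 2 applies to each interacting cluster separately, without symmetry, translation invariance or a gap.

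## III. Results

We first estimate the exponent explicitly. Write

$$h(q)=-q\ln q-(1-q)\ln(1-q),\qquad\gamma(q)=\sqrt{3q(1-q)}-q .$$

**Theorem 3.** *The following hold for every cluster.*

*(a) If $0\le q\le1/4$ and $\ln K\le\frac n2h(q)$, then*

$$E(K)\ge-\tfrac38n-\tfrac12\gamma(q)\,n-\tfrac32\sqrt{3n/5}.$$

*(b) If $0<z\le1/2$ and $\ln K\ge\frac{3n}2h(z^2)+Cn^{1/4}$, then*

$$E(K)\le-\tfrac38n-\frac{3z(1-2z)}{2(1+13z^2)}\,n+O(\sqrt n).$$

*(c) For $0<\epsilon\le1$, $\ \ln N(\epsilon)\le0.592\,n+O(\sqrt n/\epsilon)$.*

*Proof of (a).* Consider a site $i$, and let $\vec L$ be the total spin of its three neighbors. The energy $\vec S_i\cdot\vec L$ of this star is at least $-5/4$, as noted in Ref. [1]. We sharpen this bound as follows. If spin $i$ takes a specified value with probability $q$, then

$$\langle\vec S_i\cdot\vec L\rangle\ge-\tfrac34-\gamma(\min\{q,1/4\}). \tag{13}$$

The right side is convex in $q$, so it suffices to treat pure states of definite $L$. For $L=1/2$ the energy is at least $-3/4$. For $q\ge1/4$ the right side equals $-5/4$.

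For $L=3/2$ we have $\vec S_i\cdot\vec L=\frac34-2P$, where $P$ projects on total spin 1. Let $Q$ project on the other value of spin $i$. The squared Clebsch–Gordan coefficients are $3/4$, $1/2$ and $1/4$, so $\|PQ\|=\cos(\pi/6)$. Write $q=\sin^2\beta$ with $\beta\le\pi/6$. The state makes an angle $\beta$ with the range of $Q$, and hence an angle of at least $\pi/6-\beta$ with the range of $P$. Its energy is therefore at least

$$\tfrac34-2\cos^2(\pi/6-\beta)=-\tfrac34-\gamma(q).$$

For $q\le1/2$, write $\gamma(\min\{q,1/4\})=\Gamma(h(q))$. With $y=\ln[(1-q)/q]$, the slope of $\Gamma$ for $q<1/4$ is $[\sqrt3\sinh(y/2)-1]/y$. This increases with $y$ and vanishes at $q=1/4$. Thus $\Gamma$ is concave and nondecreasing, with $\Gamma(0)=0$.

Let $I$ be a set of $n/2-d$ nonadjacent sites, with $0\le d\le\sqrt{3n/5}$. The stars centered in $I$ share no bonds and cover all but $3d$ bonds. Measuring the spins in $I\setminus\{i\}$ preserves the mean energy of the star at $i$. By Eq. (13) and concavity, that energy is at least $-\frac34-\Gamma(s_i)$, where $s_i$ is the entropy of spin $i$ conditioned on the measured spins.

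The chain rule gives $\sum_is_i\le\ln K$. Using concavity again,

$$\langle H\rangle\ge-\tfrac34(n/2-d)-\tfrac n2\,\Gamma(2\ln K/n)-\tfrac94d ,$$

which is (a).

*Proof of (b).* Take a bipartite subgraph with $m'=3n/2-O(\sqrt n)$ bonds, and a Néel configuration on it. The omitted bonds affect the energy by $O(\sqrt n)$.

Let $M$ range over sets of bonds in which no two share a site or are joined by a bond. Let $x_M$ be the Néel configuration with the spins on $M$ reversed. These configurations are distinct. We use the trial state

$$\psi\propto\sum_M(-z)^{|M|}\,|x_M\rangle .$$

Each bond of $M$ makes at most four other bonds parallel, so the diagonal energy of $x_M$ is at most $-m'/4+2|M|$. An exchange connecting two of these configurations changes $|M|$ by one, so every off-diagonal contribution is negative. Keeping only the pairs $(M,M\setminus\{e\})$ with $e\in M$, we obtain

$$\langle H\rangle\le-m'/4-(1/z-2)\,\langle|M|\rangle+O(\sqrt n).$$

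A bond conflicts with at most 13 bonds, counting itself. Its probability of belonging to $M$ is $z^2$ times the probability that none of these belongs to $M$. A union bound, summed over bonds, gives

$$\langle|M|\rangle\ge z^2\big(m'-13\langle|M|\rangle\big).$$

This yields the energy in (b). Each bond belongs to $M$ with probability at most $z^2$, so $\mathcal S(\psi)\le\frac{3n}2h(z^2)$. Equation (9) completes the proof. In particular, $z=1/6$ gives

$$E_0\le-\left(\tfrac38+\tfrac6{49}\right)n+O(\sqrt n). \tag{14}$$

*Proof of (c).* The uniform mixture of all ground states is invariant under spin rotations. In it, the spins on a bond are parallel with probability $q_{ij}=\frac12+\frac23\langle\vec S_i\cdot\vec S_j\rangle$. By Eq. (14), the average over bonds is

$$\bar q=\tfrac12+\frac{4E_0}{9n}\le\tfrac{41}{147}+O(n^{-1/2}).$$

A configuration is determined by one spin and the relative orientations along a spanning tree. Its entropy is therefore at most $\ln2+\sum_{\rm tree}h(q_{ij})$.

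Edmonds' theorem [15] states that nonnegative bond weights are the marginals of a random spanning tree if they sum to $n-1$ and give weight at most $|U|-1$ inside every nonempty set $U$ of sites. By 3-edge-connectivity, a proper set $U$ contains at most $3(|U|-1)/2$ bonds. The uniform weights $2(n-1)/(3n)$ therefore qualify.

Averaging over trees and using the concavity of $h$, we bound the entropy by $\ln2+(n-1)h(\bar q)$. By concavity of the entropy, some pure ground state obeys the same bound. Since $h(41/147)<0.592$, Eq. (10) gives (c). ∎

Part (c) proves the trend observed in Ref. [1] in quantitative form. At any fixed error per site, $1.81^n$ states suffice for all large clusters, which is a fraction below $0.91^n$ of the $S^z_{TOT}=0$ space.

Part (a) with $q=0.05$ shows that reaching the energy $-0.539\,n$ requires more than $1.10^n$ states for large $n$. This energy is 1% above the Monte Carlo value for the honeycomb lattice, about $-0.5446\,n$ [16]. The bound holds for every choice of local quantization axes, because the star energy is rotationally invariant.

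For small exponents, (a) and (b) agree. Letting $n\to\infty$ and then $r\to0$, we find

$$\frac{E(e^{rn})}{n}=-\frac38-(1+o(1))\sqrt{\frac{3r}{2\ln(1/r)}} . \tag{15}$$

For general $r$, the exponent can be obtained from finite patches. Call a sequence of clusters *locally honeycomb* if, for each fixed radius, the neighborhoods of all but $o(n)$ sites match those of the honeycomb lattice. Examples are the icosahedral fullerenes and the tori whose shortest period diverges. Capped tubes of fixed circumference are excluded. Let $\mathcal E_\ell$ be the function (7) for an open patch of $\ell\times\ell$ unit cells.

**Theorem 4.** *There is a single convex function $u$ such that $E(e^{rn})/n\to u(r)$ for every $r>0$ and every locally honeycomb sequence. Uniformly in $r$,*

$$u(r)=\frac{\mathcal E_\ell(2\ell^2r)}{2\ell^2}+O(1/\ell).$$

The proof is in the Appendix. On small clusters, Ref. [1] found different error curves for frustrated and unfrustrated structures. Theorem 4 shows that this difference disappears from the exponent along such sequences.

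We now compare the optimal truncation with the exact ground state $\Psi$. Summing the star bound over all sites gives $E_0\ge-5n/8$, and (G2) gives $E(1)\le-3n/8+O(\sqrt n)$. Hence

$$s(\epsilon_1)=0\quad\text{at}\quad\epsilon_1=\frac{E(1)-E_0}{n}\le\frac14+O(n^{-1/2}). \tag{16}$$

Convexity and $s(0)\le\mathcal S(\Psi)$ now give, for $0<\epsilon\le0.12$,

$$\ln N(\epsilon)\le(1-4\epsilon)\,\mathcal S(\Psi)+O(\sqrt n/\epsilon).$$

Thus the estimate $e^{\mathcal S(\Psi)}$ proposed in Ref. [6] is not a lower bound for the optimal truncation of large clusters. Sampling from $\Psi$, however, cannot attain the optimum. Reinholdt *et al.* [17] reported related inefficiencies numerically for molecules.

**Theorem 5.** *Fix $0<\epsilon\le0.12$ and put $\kappa=\epsilon^{3/2}/2$. There is $c>0$ such that the following hold for every large cluster and every ground state $\Psi$.*

*(a) $N(\epsilon)\ge e^{cn}$, and every set of $N(\epsilon)$ configurations has total weight at most $e^{-cn}$ in $\Psi$.*

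*(b) Draw $T=\lfloor N(\epsilon)^{1+\kappa}\rfloor$ independent configurations from $|\Psi_x|^2$. With probability at least $1-e^{-cn}$, at least $T/2$ of them are distinct, and yet every state in their span has energy above $E_0+\epsilon n$.*

*(c) For an absolute constant $r_0>0$, the span of $\lfloor e^{r_0n}\rfloor$ such samples has lowest energy at least $E(1)-O(\sqrt n)$, with probability at least $1-e^{-cn}$.*

The proof uses two lemmas, in which $p_x=|\Psi_x|^2$. The first is an estimate of Agmon type [12], with $f_x$ playing the role of the distance.

**Lemma 2.** *If $E(K)\ge E_0+2\alpha^2n$ with $\alpha>0$, then $\sum_xp_x^{1+\alpha}\le4K^{-\alpha}$.*

*Proof.* Put $v_x=\max\{1,(Kp_x)^{\alpha/2}\}$ and $\phi=(v-1)\Psi$. The vector $\phi$ has at most $K$ nonzero components. Using $H\Psi=E_0\Psi$,

$$2\alpha^2n\|\phi\|^2\le\langle\phi|H-E_0|\phi\rangle=-\tfrac12\sum_{x,y}H_{xy}\overline{\Psi_x}\,\Psi_y\,(v_x-v_y)^2 .$$

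For $p_x\ge p_y>0$ we have $0\le v_x-v_y\le\frac\alpha2v_x(f_y-f_x)$. By Eq. (4) and $W\le3n/4$, the right side is at most $(3/e^2)\alpha^2n\|v\Psi\|^2$. It follows that $\|\phi\|\le\frac12\|v\Psi\|$. Since $\|v\Psi\|\le1+\|\phi\|$, we get $\|v\Psi\|^2\le4$, which implies the claim. ∎

**Lemma 3.** *Fix $\eta>0$. Suppose that $T\theta\le e^{-\eta n}$, and let $A=\{x:p_x\ge\theta\}$. Except with exponentially small probability, the span of $T$ samples has lowest energy at least $E(\max\{1,|A|\})-O_\eta(\sqrt n)$.*

*Proof.* Call configurations in $A$ heavy and the others light. Each configuration is connected by $H$ to at most $3n/2$ others. The probability that at least $j$ samples fall on its light neighbors is therefore at most $(\frac32ne^{-\eta n})^j$. Take $j=\lceil1/\eta\rceil$ and sum over all $2^n$ configurations. Except with exponentially small probability, every configuration has fewer than $j$ sampled light neighbors.

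In the truncated Hamiltonian, the off-diagonal part of the light block then has norm at most $j/2$. The heavy–light block has row sums at most $j/2$ and column sums at most $3n/4$, so its norm is at most $\sqrt{3jn/8}$. After these terms are dropped, what remains is a heavy block of size at most $|A|$ and a diagonal with entries at least $E(1)$. ∎

*Proof of Theorem 5.* In this proof constants may depend on $\epsilon$. Write $s=s(\epsilon)$, so that $\ln N(\epsilon)=s+O(\sqrt n)$. Since $0.12<6/49$, Eq. (14) and Theorem 3(a) show that $s\ge\rho n$ for some $\rho>0$.

By convexity and Eq. (16), for large $n$,

$$s(\epsilon/2)-s\ge\frac{\epsilon}{2}\,\frac{s}{\epsilon_1-\epsilon}\ge2\epsilon s .$$

Set $\ln K=(1+2\epsilon)s-1$. Then $E(K)>E_0+\epsilon n/2$, so Lemma 2 applies with $\alpha=\sqrt\epsilon/2$. Note that $\alpha<0.174$ and $\kappa=\alpha\epsilon$.

By Hölder's inequality, a set of $N(\epsilon)$ configurations has weight at most $4(N(\epsilon)/K)^{\alpha/(1+\alpha)}$. This is exponentially small, which proves (a).

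A given sample repeats an earlier one with probability at most

$$\sum_xp_x\min\{1,Tp_x\}\le T^\alpha\sum_xp_x^{1+\alpha}\le4(T/K)^\alpha .$$

This is exponentially small because $\kappa<2\epsilon$. Markov's inequality gives the statement about distinct samples.

Next take $\theta=e^{-\kappa s/2}/T$ in Lemma 3. Lemma 2 gives $|A|\theta^{1+\alpha}\le4K^{-\alpha}$, so for large $n$

$$\ln|A|\le\big[1-\tfrac\kappa2(1-3\alpha)\big]s+O(\sqrt n)\le(1-\kappa/5)\,s .$$

We have $\mathcal E(s)=E_0+\epsilon n$ and $\mathcal E(n\ln2)=E_0$. By convexity, the slope of $\mathcal E$ to the left of $s$ has magnitude at least $\epsilon$. Lemma 3 and Eq. (8) therefore bound the sampled energy below by

$$E_0+\epsilon n+\epsilon\kappa s/5-O(\sqrt n).$$

This proves (b).

Finally, Lemma 2 at $\epsilon=0.12$ gives $\max_xp_x<e^{-2r_0n}$ for an absolute $r_0>0$. With $\theta=e^{-2r_0n}$ the set $A$ is empty, and Lemma 3 gives (c). ∎

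By Eq. (15), an optimal truncation with $e^{rn}$ states lowers the energy extensively below the classical value for every $r>0$. For $r\le r_0$, part (c) shows that the same number of perfect samples recovers none of this extensive gain.

Keeping the largest weights of $\Psi$, the reference procedure in Refs. [1] and [6], can also be extensively worse than the optimum. Take $m$ disjoint rings of four sites. The ground state of a ring has energy $-2$. Its amplitudes are proportional to $2$ on the two Néel states and to $-1$ on the four other states with zero magnetization.

The $2^m$ largest weights belong to products of Néel states, and their span has energy $-m$. Now use instead the exact ground state on $j=\lfloor m\ln2/\ln6\rfloor$ rings and one Néel state on each of the others. This needs no more states and has energy $-m-j$. We do not know whether a similar gap occurs on fullerenes.

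## IV. Conclusion

The size of the optimal truncation is governed by the least entropy that is compatible with the required energy. Equation (10) establishes this for every fullerene and honeycomb cluster, and product truncations attain the optimum to any fixed accuracy per site. The variational selection proposed by Modine and Kaxiras saves an exponential factor over the full space. It also saves an exponential factor over sampling from the exact ground state.

These statements concern large clusters at fixed error per site. They give no new numerical energies for clusters of 20 to 60 sites. The algorithm of the Corollary has a cost doubly exponential in the piece size, so it is a guarantee and not a practical recipe. Theorem 5 does not cover schemes that sample other states or enlarge the sampled set afterwards. It would be useful to evaluate $u(r)$ on finite patches, since our explicit bounds remain far apart at 1% error.

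## Appendix: Fixed Magnetization and the Honeycomb Limit

*1. Restriction to $S^z_{TOT}=0$.* Take a state with at most $K$ components. Since $H$ conserves magnetization, we can project the state on some value $S^z_{TOT}=M$ without raising its energy. Here $M$ is an integer because $n$ is even. We will find a region $R$ with definite magnetization $M/2$ and reverse its spins.

We keep an active piece $P$ with definite magnetization $M_P$, and a target $\tau$ that is a multiple of $1/2$ between $0$ and $M_P$. Initially $P$ is the whole cluster, $\tau=M/2$, and $R$ is empty.

Split $P$ into $P_1$ and $P_2$ by (G1), and delete the cut bonds from $H$. The remaining Hamiltonian conserves the magnetization of $P_1$. We can therefore project on one of its values $M_1$ without raising the energy or adding components.

If $\tau$ lies between $0$ and $M_1$, continue with $P_1$. Otherwise add $P_1$ to $R$ and continue with $P_2$, using the target $\tau-M_1$. This target lies between $0$ and $M_P-M_1$. When $P$ is a single site, $\tau$ equals $0$ or $M_P$, and in the second case we add the site to $R$.

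Reversing the spins of $R$ now gives $S^z_{TOT}=0$ and leaves the energy of all remaining bonds unchanged. The sizes of the active pieces decrease geometrically, so only $O(\sqrt n)$ bonds were deleted. Hence the restriction raises $E(K)$ by $O(\sqrt n)$. As in the proof of Theorem 2, it raises $\ln N(\epsilon)$ by $O(\sqrt n/\epsilon)$.

*2. Proof of Theorem 4.* Cut the cluster into pieces of at most $b$ sites, and separate each piece into its connected components. For fixed $b$, all but $o(n)$ sites lie in components that are copies of induced subgraphs of the honeycomb lattice.

Overlay on each such component the tiling of the lattice by $\ell\times\ell$ patches. A tile that meets the component without lying inside it contains one of its outgoing bonds. All but $O(\ell^2n/\sqrt b)+o(n)$ sites therefore lie in complete tiles.

Each tile has $O(\ell)$ outgoing bonds. For any piece $P$ and any $\lambda$, we have $|F_P(\lambda)|\le9|P|/8$, since $F_P$ lies between the extreme eigenvalues of its Hamiltonian. Writing $F_\ell$ for the function $F$ of one tile, Lemma 1 gives, uniformly in $\lambda$,

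$$\left|\frac{F(\lambda)}n-\frac{F_\ell(\lambda)}{2\ell^2}\right|\le O(1/\ell)+O(\ell^2/\sqrt b)+o(1).$$

The transform (7) preserves this uniform bound. Let $n\to\infty$ and then $b\to\infty$. The resulting bound holds for every $\ell$, so $\mathcal E(rn)/n$ and $\mathcal E_\ell(2\ell^2r)/(2\ell^2)$ converge to a common convex limit $u(r)$, the latter with error $O(1/\ell)$. Equation (12) allows us to replace $\mathcal E(rn)$ by $E(e^{rn})$. ∎
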